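\documentclass[11pt,a4paper]{article}
\usepackage[body={154mm,229mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Harmonic Functions and the Martin Boundary of Constrained Random Walks Representing Jackson Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the constrained random walk on $\Z_+^d$ formed by the queue lengths of a Jackson network. The exit probabilities of $X$, and those of the transient walk $Y$ that one sees from its exit boundary, are harmonic functions. Any attempt to compute them by superposition raises the question of which harmonic functions these walks have. We answer this question for positive harmonic functions, in every dimension, for all routing matrices and loads, and for every choice of constraining and absorbing boundaries. The answer is given by an explicit convex function $\Phi$, obtained from the characteristic polynomial of the walk by one truncation for each boundary. There is no positive harmonic function if $\min\Phi>1$, and there is exactly one, up to a factor, if $\min\Phi=1$. If $\min\Phi<1$, the Martin boundary is the set of coordinatewise maximal points of $\{\Phi\le1\}$ and all of its points are minimal. The Martin kernel then converges along $y_n\to\infty$ if and only if the maximizer of $\ip{\cdot}{y_n}$ on $\{\Phi\le1\}$ converges. No direction and no critical parameter value is excluded. As a consequence we find all nonnegative solutions of the Dirichlet problem for $Y$ and the limits of its Balayage kernel. We also show that the nonnegative harmonic functions of a stable network stopped at the origin are generated by at most $d$ functions, which we identify.
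\end{abstract}

\tableofcontents

\section{Introduction}
The queue lengths of a Jackson network with $d$ nodes form a random walk $X$ on $\Z_+^d$ whose steps are cancelled whenever they would make a queue negative. Let $p(i,j)$ be the probability of the step that moves a customer from node $i$ to node $j$, where node $0$ is the outside, and let $\mu_i=\sum_jp(i,j)$. Many performance measures of the network are harmonic functions of $X$. The standard example is $P_x(\tau_n<\tau_0)$, where $\tau_n$ is the first time the network holds $n$ customers.

Sezer \cite{Sezer15} proposed to compute this probability by observing $X$ from a corner of the exit boundary. In the limit one sees a transient constrained walk $Y$ on a domain $B$. The quantity of interest becomes the image
\[
({\mathcal T}f)(y)\doteq\E_y\left[f(Y_\tau)1_{\{\tau<\infty\}}\right]
\]
of $f=1$ under the Balayage operator, where $\tau$ is the hitting time of $\partial B$. He then built harmonic functions of $Y$ from $\log$-linear functions attached to points of a characteristic surface, and superposed them. This gives exact formulas for tandem networks and approximations in two dimensions; see \cite{Sezer18,UnluSezer,Sezer21} for later developments. As \cite[Section 4]{Sezer15} points out, $Y$ has a Martin boundary at infinity, so its harmonic functions are not determined by their values on $\partial B$. Which harmonic functions come from infinity, and which points of the characteristic surface produce them, is left undetermined there. The present paper settles these questions for positive harmonic functions, for all Jackson networks.

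The walk $Y$ stopped on $\partial B$ is itself a Jackson network, with one absorbing boundary (Section \ref{s:Y}). We therefore give each boundary $\{x(j)=0\}$ a weight $\gamma_j\ge0$, equal to $\mu_j$ for a constraining boundary and to $0$ for an absorbing one. For $z\in\R^d$ and $z(0)=0$ put
\begin{equation}\label{e:Phi}
a_j(z)\doteq\sum_{i=0}^dp(i,j)e^{z(j)-z(i)},\qquad
\Phi(z)\doteq a_0(z)+\sum_{j=1}^d\max(a_j(z),\gamma_j).
\end{equation}
Without the maxima, $\Phi$ would be the characteristic polynomial of the walk. Let $\M$ be the set of points of the convex set $D\doteq\{\Phi\le1\}$ that are maximal for the coordinatewise order. Let $\zeta(y)$ be the point of $D$ that maximizes $\ip{\cdot}{y}$, and let $G$ be the Green function. Our main result, Theorem \ref{t:main}, says that when $\min\Phi<1$ there are distinct minimal harmonic functions $h_z$, $z\in\M$, such that, for $|y_n|\to\infty$,
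\begin{equation}\label{e:intro}
\frac{G(\cdot,y_n)}{G(0,y_n)}\to h_z\quad\text{if and only if}\quad\zeta(y_n)\to z.
\end{equation}
Every positive harmonic function is a unique mixture of the $h_z$. The theorem also covers $\min\Phi\ge1$. Since we do not require $p$ to be normalized, it gives the positive eigenfunctions for every positive eigenvalue and, after transposition, all invariant measures. Theorem \ref{t:stable} treats a stable network stopped at $\tau_0$, the process behind $P_x(\tau_n<\tau_0)$. It has at most $d$ minimal harmonic functions, and an explicit inequality between the loads decides which nodes contribute one.

For unconstrained walks with drift, \eqref{e:intro} is the theorem of Ney and Spitzer \cite{NS}. For constrained walks, Kurkova and Malyshev \cite{KM} found Martin boundaries in two dimensions by complex analysis on an elliptic curve. Ignatiouk-Robert treated the half space \cite{IRhalf}, where different directions can already lead to the same boundary point, and classified the asymptotics of Green functions in the quadrant \cite{IRquad}. Outside the class of Jackson networks the boundary can have nonminimal points, and can depend on the arithmetic of the parameters, even for $d=2$ \cite{IKR}. Walks with independent coordinates fall under the theory of Cartesian products \cite{PW}. Much more is known when all boundaries are absorbing \cite{IL,IRorthant,IRcone,BMS,DRTW}, and our contribution concerns the presence of constraining ones. We know of no published determination of the positive harmonic functions of general Jackson networks with three or more nodes. Even the recurrence classification of critically loaded networks is recent \cite{Popov}.

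The main difficulty in higher dimensions is that the walk conditioned to reach a distant point moves along a face of the orthant. Along this face some queues grow, some are stable, some are critical, and some are critical and repelled from zero. Our proof avoids exact asymptotics of $G$ and has three steps.
\begin{enumerate}
\item Section \ref{s:martin} bounds $\log G(0,y)$ up to an error $O(\sqrt{|y|})$. Section \ref{s:conv} deduces that $\zeta$ is almost constant along a long path, on all scales.
\item Section \ref{s:lln} finds the velocity of the resulting $h$-process. Large deviations estimates allow several velocities for the same $z$. We exclude all but one by inserting a service attempt into the reversed path.
\item Section \ref{s:unique} shows that only one harmonic function belongs to each $z$. An entropy argument and a coupling show that the function is monotone after a change of measure, and monotonicity leads to a boundary Harnack inequality.
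\end{enumerate}

Several of the tools are borrowed. Time reversal for rare events in networks goes back to \cite{AHT}, and $\Phi$ is closely related to the local rate functions of \cite{AD,IRld}. The argument over dyadic scales in the first step follows Newman's proof of the straightness of geodesics \cite{Newman}. The second step uses the monotone construction of a network from its routing sequences \cite{BF}. The third uses entropy in the manner of the boundary theory of groups \cite{KV}, a separation estimate in the spirit of \cite{Lawler}, and the classical passage from a boundary Harnack inequality to uniqueness \cite{Ancona}.

Section \ref{s:stable} treats stable networks and Section \ref{s:Y} treats $Y$. Section \ref{s:examples} gives examples for tandem networks, where $h_z$ is a determinant.

\section{Definitions}\label{s:def}
We follow the notation of \cite{Sezer15} where possible. The components of a vector $x$ are $x(i)$, its norm is $|x|\doteq\sum_i|x(i)|$, and inequalities between vectors hold componentwise. Put $\N_+\doteq\{1,\dots,d\}$ and $\N_0\doteq\N_+\cup\{0\}$. The unit vectors are $e_1,\dots,e_d$, and $e_0\doteq0$. For $F\subset\N_+$ we write $F^c\doteq\N_+-F$ and $\one_F\doteq\sum_{i\in F}e_i$, and $x_F$ is the restriction of $x$ to $F$. Put $\one\doteq\one_{\N_+}$ and $\partial_i\doteq\{x\in\Z_+^d:x(i)=0\}$. The outside is never empty, so the condition $x(0)>0$ is regarded as true for every state $x$. For an exponent $z\in\R^d$ we put $z(0)\doteq0$ and $[z,x]\doteq e^{\ip zx}$. The positive constants $c,C$ may change from line to line.

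\subsection{The kernel $Q$}
Let $p$ be a nonnegative irreducible matrix on $\N_0$ with zero diagonal and row sums $\mu_i$, and let $\gamma\in\R_+^d$. Define
\begin{equation}\label{e:Q}
Qf(x)\doteq\sum_{i\in\N_0:\,x(i)>0}\ \sum_{j\in\N_0}p(i,j)f(x-e_i+e_j)+\sum_{i\in\N_+:\,x(i)=0}\gamma_if(x),\qquad x\in\Z_+^d,
\end{equation}
and $G\doteq\sum_{k\ge0}Q^k$. A function $h$ is {\em harmonic} if $Qh=h$. A positive harmonic function is {\em minimal} if every harmonic function between $0$ and $h$ is a multiple of $h$.

A {\em path} is a sequence of steps of two kinds. A {\em jump} $(i,j)$ leads from a state $x$ with $x(i)>0$ to $x-e_i+e_j$ and has weight $p(i,j)$. An {\em $i$-loop} stays at a state in $\partial_i$ and has weight $\gamma_i$. Loops with different labels are different steps. The weight of a path is the product of the weights of its steps. We write $X_k$ for the position after $k$ steps and $b_k(i)$ for the number of $i$-loops among them.

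Routing one customer at a time into or out of the network joins any $x$ to any $y$ by a path of length at most $d|x-y|$ and weight at least $e^{-C|x-y|}$. We call it a {\em connecting path}. Consequently, a nonzero function $h\ge0$ with $Qh\le h$ is positive and satisfies
\begin{equation}\label{e:harnack0}
|\log h(x)-\log h(y)|\le C|x-y|.
\end{equation}
For a positive harmonic $h$, the law $P^h_x$ of the $h$-process gives probability $w\,h(y)/h(x)$ to an initial path of weight $w$ from $x$ to $y$. If $h'\le h$ is another positive harmonic function, then
\begin{equation}\label{e:abscont}
P^{h'}_x\le\frac{h(x)}{h'(x)}P^h_x.
\end{equation}

\subsection{Jackson walks}
Let $q$ be a matrix of the same kind as $p$ whose entries sum to $1$, and let $F\subset\N_+$. The {\em $(q,F)$-walk} $W$ lives on $\{x\in\Z^d:x_{F^c}\ge0\}$. At each step it draws a pair $(i,j)$ with law $q$. It makes an $i$-loop if $i\in F^c$ and its $i^{th}$ coordinate is zero, and otherwise it adds $e_j-e_i$. Thus $F$ is the set of nodes whose constraints have been removed. The restriction $W_{F^c}$ is a Markov chain. It is {\em monotone}: two ordered copies that use the same draws remain ordered.

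Put $u_i\doteq\sum_jq(i,j)(e_j-e_i)$. For $i\in F^c$ let $\ell_k(i)$ be the number of times $l<k$ with $W_l(i)=0$. If $W_0=x$, then
\begin{equation}\label{e:doob}
W_k=x+k\sum_{i\in\N_0}u_i-\sum_{i\in F^c}\ell_k(i)u_i+M_k,
\end{equation}
where $M$ is a martingale with increments of norm at most $4$. Put $M_k^*\doteq1+\max_{l\le k}|M_l|$. Doob's inequality gives $\E[(M^*_k)^2]\le C(1+k)$. The next lemma is a form of the Lipschitz property of the reflection map \cite{HR}.

\begin{lemma}\label{l:fluid}
Let $\theta\in[0,1]^{\N_0}$ equal $1$ on $F\cup\{0\}$, let $v=\sum_i\theta_iu_i$, and suppose that $(x+kv)_{F^c}\ge0$. Then
\begin{align}
\ell_k(i)&\le(1-\theta_i)k+CM_k^*,\qquad i\in F^c,\label{e:f1}\\
W_k(j)&\ge x(j)+kv(j)-CM^*_k,\qquad j\in F,\label{e:f2}\\
|W_k-x-kv|&\le CM_k^*+C|(x+kv)_{F^c}|.\label{e:f3}
\end{align}
The constant is uniform over compact sets of matrices $q$ with the same support.
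\end{lemma}
\begin{proof}
Let $m_i$ be the row sums of $q$, let $r(i,j)=q(i,j)/m_i$, and let $R$ be the restriction of $r$ to $F^c$. By irreducibility $(I-R)^{-1}$ exists and is nonnegative. With $\delta_l(i)\doteq m_i(\ell_l(i)-(1-\theta_i)l)$, \eqref{e:doob} becomes
\begin{equation}\label{e:doob2}
W_l(j)=x(j)+lv(j)+\delta_l(j)1_{\{j\in F^c\}}-\sum_{i\in F^c}\delta_l(i)r(i,j)+M_l(j).
\end{equation}
For $j\in F^c$, $\delta_l(j)$ can increase at step $l+1$ only if $W_l(j)=0$, and then by at most $1$. Moreover $x(j)+lv(j)\ge0$ for $l\le k$. Hence the row vector $\bar\delta(j)\doteq\max_{l\le k}\delta_l(j)$ satisfies $\bar\delta\le\bar\delta R+M_k^*\one_{F^c}$, so that $\bar\delta(j)\le CM^*_k$. This gives \eqref{e:f1} and \eqref{e:f2}. Since $W_k\ge0$ on $F^c$, we also have $-\delta_k(I-R)\le(x+kv+M_k)_{F^c}$. This bounds $\delta_k$ from below, and \eqref{e:f3} follows from \eqref{e:doob2}.
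\end{proof}

\subsection{The characteristic surface and time reversal}
Put $p_z(i,j)\doteq p(i,j)e^{z(j)-z(i)}$. Its column sums are the functions $a_j$ of \eqref{e:Phi}, and
\[
\nabla a_j(z)=\sum_ip_z(i,j)(e_j-e_i).
\]
The characteristic polynomial, in logarithmic coordinates, is ${\mathbf p}\doteq\sum_{j\in\N_0}a_j$. The positive part of the characteristic surface is ${\mathcal H}\doteq\{{\mathbf p}=1\}$. By irreducibility $\Phi(z)\ge{\mathbf p}(z)\to\infty$ as $|z|\to\infty$. Hence $D=\{\Phi\le1\}$ is compact and $\varrho\doteq\min\Phi$ is attained.

\begin{definition}
A point $z$ is {\em admissible} if $z\in{\mathcal H}$ and $a_j(z)\ge\gamma_j$ for all $j\in\N_+$. For such a point put $J\doteq\{j\in\N_+:a_j(z)>\gamma_j\}$, and call the $(p_z^T,\emptyset)$-walk the {\em reversed walk}.
\end{definition}

\begin{proposition}\label{p:reverse}
For every $z\in\R^d$,
\begin{equation}\label{e:upperk}
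Q^k(x,y)\le\Phi(z)^ke^{-\ip z{y-x}}.
\end{equation}
If $z$ is admissible, a path of length $k$ from $x$ to $y$ has weight
\begin{equation}\label{e:reverse}
e^{-\ip z{y-x}}\,\tilde P_y(\text{the reversed walk traces the path backwards})\prod_{j\in J}\left(\frac{\gamma_j}{a_j(z)}\right)^{b_k(j)}.
\end{equation}
\end{proposition}
\begin{proof}
We have $\sum_xQ(x,y)e^{\ip z{y-x}}=\sum_{j:y(j)>0}a_j(z)+\sum_{j:y(j)=0}\gamma_j\le\Phi(z)$, and iteration gives \eqref{e:upperk}. The reversed walk undoes a jump $(i,j)$ with probability $p_z(i,j)$, and on $\partial_j$ it makes a $j$-loop with probability $a_j(z)$. This gives \eqref{e:reverse}.
\end{proof}

\section{The Martin boundary}\label{s:martin}
\subsection{The set $\M$ and the main theorem}
The subdifferential $\partial\Phi(z)$ consists of the vectors
\begin{equation}\label{e:subgrad}
v=\sum_{j\in\N_0}\theta_j\nabla a_j(z),\qquad\text{that is,}\qquad v(i)=\theta_ia_i(z)-\sum_{j\in\N_0}p_z(i,j)\theta_j,
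\end{equation}
where $\theta\in[0,1]^{\N_0}$, $\theta_0=1$, $\theta_j=1$ if $a_j(z)>\gamma_j$, and $\theta_j=0$ if $a_j(z)<\gamma_j$.

\begin{proposition}\label{p:M}
The set $\M$ of maximal points of $D$ consists of those $z$ with $\Phi(z)=1$ for which $\partial\Phi(z)$ meets $\R_+^d$. All of its points are admissible. If $\varrho=1$, then $D=\M$ is a single point. If $\varrho<1$, then for each $y\in\R^d_+-\{0\}$ the function $\ip\cdot y$ has a unique maximizer $\zeta(y)$ on $D$, and
\begin{equation}\label{e:curv}
\ip{\zeta(y)-z'}{y}\ge c|y|\,|\zeta(y)-z'|^2,\qquad z'\in D.
\end{equation}
In this case $\zeta$ is continuous, its range is $\M$, and $\M$ is compact.
\end{proposition}
\begin{proof}
Suppose that $\Phi(z)=1$ and that the vector $v$ in \eqref{e:subgrad} is nonnegative. Since $a_i(z)\le1$, we have $\theta_i\ge p_z(i,j)\theta_j$ for all $i\in\N_+$ and $j\in\N_0$. Following a route from $i$ to $0$ gives $\theta_i\ge c$, uniformly on the compact set $D$. In particular $a_i(z)\ge\gamma_i$ for all $i$, so $z$ is admissible.

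The function $\Psi\doteq a_0+\sum_{j\ge1}(\theta_ja_j+(1-\theta_j)\gamma_j)$ is at most $\Phi$, and it satisfies $\Psi(z)=1$ and $\nabla\Psi(z)=v$. Its Hessian at $z'\in D$ is the quadratic form $w\mapsto\sum_{i,j}\theta_jp_{z'}(i,j)(w(j)-w(i))^2$, with $w(0)=0$, which is at least $c|w|^2$. Therefore
\begin{equation}\label{e:curv0}
\ip{z-z'}{v}\ge c|z-z'|^2,\qquad z'\in D.
\end{equation}
This shows that $z$ is maximal. If $\varrho=1$, we may take $v=0$ at a minimizer $z$, and then $D=\{z\}$.

Let $\varrho<1$ and let $z$ maximize $\ip\cdot y$ on $D$. By the Lagrange multiplier rule, $\Phi(z)=1$ and $y=tv$ for some $v\in\partial\Phi(z)$ and $t>0$. Here $|v|\le C$, and $|v|\operatorname{diam}D\ge1-\varrho$ by convexity. Hence
\begin{equation}\label{e:t}
c|y|\le t\le C|y|,
\end{equation}
and \eqref{e:curv0} gives \eqref{e:curv}. Uniqueness and continuity of the maximizer follow. Finally, if $z$ is maximal, separating $D$ from $z+(0,\infty)^d$ shows that $z=\zeta(y)$ for some $y\ge0$ with $|y|=1$.
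\end{proof}

When $G$ is finite, the Martin kernel is $K(x,y)\doteq G(x,y)/G(0,y)$.

\begin{theorem}\label{t:main}
Let $Q$ be any kernel of the form \eqref{e:Q}.
\begin{enumerate}
\item If $\varrho>1$, there is no positive harmonic function.
\item If $\varrho=1$, there is exactly one positive harmonic function with value $1$ at the origin. We denote it by $h_z$, where $\M=\{z\}$.
\item If $\varrho<1$, then $G$ is finite, and there are distinct minimal harmonic functions $h_z$, $z\in\M$, which depend continuously on $z$ and have the following properties. For $|y_n|\to\infty$, the sequence $K(\cdot,y_n)$ converges pointwise if and only if $\zeta(y_n)$ converges to some $z$, and its limit is then $h_z$. Every nonnegative harmonic function equals $\int_\M h_z\,m(dz)$ for a unique finite Borel measure $m$.
\end{enumerate}
\end{theorem}

In the third case, therefore, the full and the minimal Martin boundaries coincide and are homeomorphic to $\M$. The proof is completed in subsection \ref{ss:proof}. It is organized around the following notion.

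\begin{definition}\label{d:type}
Let $z$ be admissible. A positive harmonic function $h$ has {\em type $z$} if
\[
\limsup_{k\to\infty}\frac1k\left(\log h(X_k)-\ip z{X_k}\right)\le0\qquad P^h_0\text{-a.s.}
\]
\end{definition}
Since the $h$-process reaches every state with positive probability, the same then holds from every initial point.

\subsection{Bounds on the Green function}
\begin{lemma}\label{l:lower}
Suppose that $\Phi(z)=1$, $v\in\partial\Phi(z)\cap\R^d_+$, $t\ge0$ and $y=tv\in\Z^d_+$. Then there is $k$ with $|k-t|\le C\sqrt{1+t}$ and
\[
Q^k(0,y)\ge\exp\left(-\ip zy-C\sqrt{1+t}\right).
\]
The constant depends only on $p$ and $\gamma$.
\end{lemma}
\begin{proof}
The point $z$ is admissible. Let $\theta$ be as in \eqref{e:subgrad}, $n=\lfloor t\rfloor$ and $L=\lceil C_1\sqrt{1+t}\rceil$. Start the $(p_z^T,J)$-walk $W$ at $x=y+L\one_J$. For this walk $u_j=-\nabla a_j(z)$, so that $\sum_j\theta_ju_j=-v$. Moreover $x-kv\ge L\one_J$ for $k\le n$, and $|y-nv|\le C$.

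Take $C_1$ large. By \eqref{e:f2} and \eqref{e:f3}, with probability at least $1/2$ the coordinates of $W$ in $J$ stay positive up to time $n$ and $|W_n|\le CL$. On this event $W$ is the reversed walk, and it makes no loop with a label in $J$. By \eqref{e:reverse},
\[
\sum_{|x'|\le CL}Q^n(x',x)e^{\ip z{x-x'}}\ge\frac12.
\]
Keep the largest term, and add connecting paths from $0$ to $x'$ and from $x$ to $y$.
\end{proof}

\begin{proposition}\label{p:green}
We have $\limsup_kQ^k(0,0)^{1/k}=\varrho$. If $\varrho<1$, then
\begin{align}
G(x,y)&\le C(1+|x-y|)e^{-\ip z{y-x}},\qquad z\in D,\label{e:Gup}\\
\max_{k\le C|y|}Q^k(0,y)&\ge\exp\left(-\ip{\zeta(y)}y-C\sqrt{|y|}\right),\qquad y\neq0.\label{e:Glow}
\end{align}
If $\varrho=1$ and $D=\{z\}$, every function $h\ge0$ with $Q^kh(0)=O(k)$ satisfies
\begin{equation}\label{e:growth}
\log h(y)\le\ip zy+o(|y|)\qquad\text{as }|y|\to\infty.
\end{equation}
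\end{proposition}
\begin{proof}
Dividing $p$ and $\gamma$ by a constant divides $Q$ and $\Phi$ by the same constant. The first claim follows from \eqref{e:upperk} and from Lemma \ref{l:lower} applied to $Q/\varrho$ with $v=0$.

Let $\varrho<1$. Using \eqref{e:upperk} at $z$ and at a minimizer of $\Phi$ gives $Q^k(x,y)e^{\ip z{y-x}}\le\min(1,\varrho^ke^{C|x-y|})$. Summing over $k$ gives \eqref{e:Gup}. Lemma \ref{l:lower} and \eqref{e:t} give \eqref{e:Glow}.

Let $\varrho=1$. Apply \eqref{e:Glow} to $Q/(1+\epsilon)$ and use $Q^k(0,y)h(y)\le Q^kh(0)$. Since $\{\Phi\le1+\epsilon\}$ shrinks to $\{z\}$ as $\epsilon\to0$, this gives \eqref{e:growth}.
\end{proof}

\section{Convergence of the conditioned paths}\label{s:conv}
In this section $\varrho<1$. The function $K(\cdot,y)$ satisfies \eqref{e:harnack0} and is harmonic except at $y$. Hence every sequence $y_n\to\infty$ has a subsequence along which $K(\cdot,y_n)$ converges to a positive harmonic function.

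\begin{proposition}\label{p:straight}
Suppose that $|y_n|\to\infty$, $\zeta(y_n)\to z$ and $K(\cdot,y_n)\to h$. Then $\zeta(X_k)\to z$ almost surely under $P^h_0$, and $h$ has type $z$.
\end{proposition}
\begin{proof}
Let $P^y$ be the probability measure on finite paths from $0$ to $y$ that is proportional to the weight. Let $|x|\ge|y|/2>0$. Use \eqref{e:Gup} with $\zeta(x)$ for $G(0,x)$ and with $\zeta(y)$ for $G(x,y)$, and then use \eqref{e:Glow} and \eqref{e:curv}. This gives
\begin{align*}
P^y(\text{the path visits }x)\le\frac{G(0,x)G(x,y)}{G(0,y)}
&\le C|x|^2\exp\left(-\ip{\zeta(x)-\zeta(y)}x+C\sqrt{|y|}\right)\\
&\le C|x|^2\exp\left(-c|x|\,|\zeta(x)-\zeta(y)|^2+C\sqrt{|x|}\right).
\end{align*}
Call a path from $0$ to $y$ {\em straight} if $|\zeta(x)-\zeta(y)|\le|y|^{-1/5}$ for all of its points with $|x|\ge|y|/2$. For a point $x$ that violates this condition, the last bound is at most $C\exp(-c|x|^{3/5})$. Summing over such points,
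\begin{equation}\label{e:straight}
P^y(\text{the path is not straight})\le C\exp(-c|y|^{3/5}).
\end{equation}

Fix $r=2^m<|y|$, and let $m'$ be the least integer with $2^{m'}\ge|y|$. The norm changes by at most $1$ in each step. For $m\le l<m'$ let $x_l$ be the position at the last visit of the path to $\{|x|=2^l\}$, and let $x_{m'}=y$ be its final position. Given $x_l$ and the part of the path after it, the initial segment ending at $x_l$ has law $P^{x_l}$. By \eqref{e:straight}, all of these initial segments are straight except on an event of probability at most $C\exp(-cr^{3/5})$.

Suppose that they are all straight. The points visited from $x_{l-1}$ to $x_l$ have norm at least $2^{l-1}\ge|x_l|/2$, so their images under $\zeta$ lie within $|x_l|^{-1/5}$ of $\zeta(x_l)$. The same holds, with $l=m$, for the points of norm at least $r$ that are visited before $x_m$. Summing a geometric series, we obtain
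\begin{equation}\label{e:allscales}
|\zeta(x)-\zeta(y)|\le Cr^{-1/5}\quad\text{for every point $x$ of the path with }|x|\ge r.
\end{equation}

Under $P^{y_n}$, an initial path of weight $w$ ending at $x$ has probability $wK(x,y_n)$, which converges to $wh(x)$. Hence, with $P^h_0$-probability at least $1-C\exp(-cr^{3/5})$, \eqref{e:allscales} holds with $z$ in place of $\zeta(y)$ and with a larger constant. The $h$-process is transient because $G$ is finite. Therefore $\zeta(X_k)\to z$ almost surely. Finally, $Q^k(0,y)h(y)\le h(0)=1$, \eqref{e:Glow} and $|X_k|\le k$ give
\[
\log h(X_k)\le\ip{\zeta(X_k)}{X_k}+C\sqrt k=\ip z{X_k}+o(k).\qedhere
\]
\end{proof}

\section{Analysis of the $h$-process}\label{s:lln}
In this section and the next, $z$ is a fixed admissible point and $a_j$ stands for $a_j(z)$. The routing matrix of the reversed walk is $\tilde r(j,i)\doteq p_z(i,j)/a_j$. From now on $\theta$ denotes the solution of
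\begin{equation}\label{e:theta}
\theta_i=1\quad(i\in J\cup\{0\}),\qquad\theta_ia_i=\sum_jp_z(i,j)\theta_j\quad(i\in J^c).
\end{equation}
These are traffic equations for the flows $\theta_ia_i$, with routing $\tilde r$ and sources $J\cup\{0\}$. By irreducibility their solution is unique and positive. Put
\[
v\doteq\sum_j\theta_j\nabla a_j,\qquad\hat z(i)\doteq z(i)+\log\theta_i,\qquad\hat p\doteq p_{\hat z},\qquad\hat\mu_i\doteq\sum_j\hat p(i,j).
\]
Then $v_{J^c}=0$. The identity $\theta_i\hat p(i,j)=\theta_jp_z(i,j)$ gives
\begin{equation}\label{e:hat}
v=\sum_{i,j}\theta_i\hat p(i,j)(e_j-e_i),\qquad v(i)=\theta_i(a_i-\hat\mu_i),\qquad{\mathbf p}(\hat z)=1.
\end{equation}
For the last equality, note that $\sum_{i\in\N_0}\theta_i(a_i-\hat\mu_i)=0$, and that $a_i=\hat\mu_i$ whenever $\theta_i\ne1$.

\begin{proposition}\label{p:lln}
If $h$ has type $z$, then $\theta\le1$, $v\ge0$, and $X_k/k\to v$ almost surely under $P^h_0$.
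\end{proposition}

The proof needs three lemmas. Let $N_k(j)$ be the number of steps, among the first $k$, that are jumps into $j$ or $j$-loops.

\begin{lemma}\label{l:transfer}
If $h$ has type $z$, then $P^h_x$-almost surely $N_k(j)/k\to a_j$ for all $j$, and
\begin{equation}\label{e:fluidh}
X_k=k\nabla{\mathbf p}(z)-\sum_{j\in J^c}b_k(j)\frac{\nabla a_j}{a_j}+o(k).
\end{equation}
\end{lemma}
\begin{proof}
Read a path of length $k$ backwards. Under the law of the reversed walk, the quantities
\[
N_k(j)-ka_j,\qquad X_k-X_0-k\nabla{\mathbf p}(z)+\sum_{j\in\N_+}b_k(j)\frac{\nabla a_j}{a_j}
\]
are sums of $k$ bounded martingale differences. Call the path bad if one of them has norm greater than $\epsilon k$, or if $b_k(j)>\epsilon k$ for some $j\in J$. By Azuma's inequality and \eqref{e:reverse}, the bad paths from $x$ to $y$ have total weight at most $Ce^{-ck}e^{-\ip z{y-x}}$, where $c$ depends on $\epsilon$. There are $O(k^d)$ possible end points, so
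\[
P^h_x\left(\text{the first $k$ steps form a bad path and }\log h(X_k)-\ip z{X_k}\le ck/2\right)=O(k^de^{-ck/2}).
\]
The Borel--Cantelli lemma and Definition \ref{d:type} finish the proof.
\end{proof}

\begin{lemma}\label{l:insert}
If $h$ has type $z$ and $j\in J^c$, then $b_\infty(j)=\infty$ almost surely under $P^h_0$.
\end{lemma}
\begin{proof}
Give each node $i\in\N_0$ an independent iid sequence $\xi_i(1),\xi_i(2),\dots$ with law $\tilde r(i,\cdot)$. A word $w\in\N_0^k$ acts on an initial state $y$ one letter at a time. The letter $i$ produces an $i$-loop if node $i$ is empty. Otherwise it produces a service at node $i$, and the $l^{th}$ service there sends a customer to $\xi_i(l)$. If the letters are iid with law $(a_i)$, the result is the reversed walk.

Fix the sequences $\xi_i$, and let $n\in\Z_+^{\N_0}$ count the services performed so far. The length of queue $i$ is $A_i(n)-n(i)$, where
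\[
A_i(n)\doteq y(i)+\#\{(i',l):l\le n(i'),\ \xi_{i'}(l)=i\}.
\]
A letter $i\ne0$ replaces $n(i)$ by $\min(n(i)+1,A_i(n))$, and the letter $0$ increases $n(0)$ by $1$. These maps preserve the order of count vectors, and they do not decrease a count vector that occurs in a run.

Suppose that $w$ takes $y$ to $0$, with final count $n^*$. Let $w'$ be obtained by inserting the letter $j$ anywhere in $w$. By monotonicity, the final count of $w'$ is at least $n^*$. On the other hand, $A_i(n^*)=n^*(i)$ for all $i\neq0$, and $w'$ contains $n^*(0)$ zeros. By induction, the counts along $w'$ never exceed $n^*$. So $w'$ also ends with count $n^*$ and takes $y$ to $0$. It has one more $j$-loop than $w$, and the same number of loops with every other label.

By \eqref{e:reverse}, $P^h_0(b_k(j)=m)$ equals
\[
\sum_y\frac{h(y)e^{-\ip zy}}{h(0)}\sum_{w\in\N_0^k}a_{w_1}\cdots a_{w_k}\,\E\Big[\prod_{i\in J}(\gamma_i/a_i)^{b(i)};\ w\text{ takes $y$ to }0,\ b(j)=m\Big],
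\]
where the expectation is over $\xi$ and $b$ counts the loops produced by $w$. Since $j\notin J$, an insertion leaves the product over $J$ unchanged. Each $w$ has $k+1$ places for the insertion, and each $w'$ arises once for each of its letters $j$. Therefore
\[
(k+1)a_jP^h_0(b_k(j)=m)\le\E^h_0\left[N_{k+1}(j);\ b_{k+1}(j)=m+1\right].
\]
Divide by $k+1$ and let $k\to\infty$. Lemma \ref{l:transfer} gives $P^h_0(b_\infty(j)=m)\le P^h_0(b_\infty(j)=m+1)$ for every $m$. These probabilities are summable, so they are all zero.
\end{proof}

\begin{lemma}\label{l:determ}
Suppose that an infinite path satisfies \eqref{e:fluidh} and has $b_\infty(j)=\infty$ for all $j\in J^c$. Then $X_k(j)=o(k)$ for all $j\in J^c$.
\end{lemma}
\begin{proof}
Let $S$ be the set of $j\in J^c$ with $X_k(j)=o(k)$, and let $S'=J^c-S$. For $j\in S'$, let $\phi_j(i)$ be the probability that the first state outside $S$ of the chain $\tilde r$, started at $i$, is $j$. Then $\ip{\phi_j}{X_k}=X_k(j)+o(k)$. The number
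\[
d_{ij}\doteq\ip{\phi_j}{\nabla a_i}/a_i=\phi_j(i)-\sum_l\tilde r(i,l)\phi_j(l)
\]
vanishes for $i\in S$ and is nonpositive for $i\in S'-\{j\}$. With $c_j\doteq\ip{\phi_j}{\nabla{\mathbf p}(z)}$, \eqref{e:fluidh} gives
\begin{equation}\label{e:reduced}
X_k(j)=kc_j-\sum_{i\in S'}b_k(i)d_{ij}+o(k),\qquad j\in S'.
\end{equation}
Suppose that $c_j>0$. If $k<k'$ are the times of two consecutive $j$-loops, \eqref{e:reduced} gives $0\ge(k'-k)c_j-o(k')$, so that $k'-k=o(k)$. There are infinitely many $j$-loops, so $X_k(j)=o(k)$, contrary to $j\in S'$. Thus $c_j\le0$ for all $j\in S'$.

The function $\sum_{j\in S'}\phi_j$ is at most $1$, and it equals $1$ on $S'$. Hence $\sum_{j\in S'}d_{ij}\ge0$ for $i\in S'$. Summing \eqref{e:reduced} now gives $\sum_{j\in S'}X_k(j)\le o(k)$, so $S'$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lln}]
By the three lemmas, the right side of \eqref{e:fluidh} is almost surely $o(k)$ on $J^c$. The restrictions to $J^c$ of the vectors $\nabla a_j/a_j$, $j\in J^c$, are the rows of the invertible matrix $I-\tilde r|_{J^c\times J^c}$. Comparison with \eqref{e:theta} gives $b_k(j)/(ka_j)\to1-\theta_j$ for $j\in J^c$. Hence $\theta\le1$ and $X_k/k\to v$, which forces $v\ge0$.
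\end{proof}

\section{Uniqueness of the harmonic function of type $z$}\label{s:unique}
\begin{proposition}\label{p:unique}
Let $z$ be admissible. There is at most one harmonic function $h$ of type $z$ with $h(0)=1$. If it exists, it is minimal and $h\ge c[\hat z,\cdot]$.
\end{proposition}

For the proof we may assume that a function of type $z$ exists, so that $\theta\le1$ and $v\ge0$. Let $U\doteq\{j:v(j)>0\}\subset J$ be the set of growing queues. Let $\hat Q$ be the kernel \eqref{e:Q} with data $(\hat p,\gamma)$, so that $\hat Q(x,y)=Q(x,y)e^{\ip{\hat z}{y-x}}$. Let $Q^\circ$ be the kernel with data $(\hat p,\gamma^\circ)$, where $\gamma^\circ=0$ on $U$ and $\gamma^\circ=\gamma$ on $U^c$.

By \eqref{e:hat}, $\hat\mu_i=a_i$ on $U^c$. Hence the numbers $s_i\doteq\gamma_i^\circ/\hat\mu_i$ lie in $[0,1]$, vanish on $U$, and equal $1$ on $J^c$. Thus $Q^\circ$ is substochastic, and
\begin{equation}\label{e:FK}
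(Q^\circ)^kf(x)=\E_x[\Lambda_kf(W_k)],\qquad\Lambda_k\doteq\prod_{i\in J}s_i^{b_k(i)},
\end{equation}
where $W$ is the $(\hat p,\emptyset)$-walk and $0^0=1$. Let $\bar W$ be the $(\hat p,U)$-walk that uses the same draws. On $\{\Lambda_k>0\}$ the two walks agree up to time $k$.

Call a positive $Q^\circ$-harmonic function $g$ {\em tame} if $\limsup_k\frac1k\log g(X_k)\le0$ almost surely under the law $P^g_x$ of its $g$-process. We will show that tame functions are unique up to a factor.

\subsection{Monotonicity}
\begin{lemma}\label{l:mono}
If $g$ is tame, then $g(x)\le g(x+e_j)\le g(x+\one_J)$ for all $x\in\Z^d_+$ and $j\in\N_+$.
\end{lemma}
\begin{proof}
Let $\omega(y)$ be the maximum of $|\log g(y')-\log g(y)|$ over $y'\in\Z^d_+$ with $|y'-y|\le2$. We first show that
\begin{equation}\label{e:flat}
\limsup_k\E^g_x\left[e^{-\omega(X_k)}\right]=1\qquad\text{for every }x.
\end{equation}
Put $\psi(y)\doteq\E^g_y[\log g(X_1)]-\log g(y)$, and write $u=g(y')/g(y)$. Since $\sum_{y'}Q^\circ(y,y')u=1\ge\sum_{y'}Q^\circ(y,y')$, we have
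\[
\psi(y)\ge\sum_{y'}Q^\circ(y,y')(u\log u-u+1)\ge c\sum_{y':\,Q^\circ(y,y')>0}(\log u)^2.
\]
The second inequality uses \eqref{e:harnack0}. A connecting path between points at distance at most $2$ has at most $2d$ steps, and its $P^g$-probability is at least $c$. Hence $\omega(y)^2\le C\sum_{l<2d}\E^g_y[\psi(X_l)]$, and so
\[
\sum_{l<k}\E^g_x[\omega(X_l)^2]\le C\,\E^g_x[\log g(X_{k+2d})-\log g(x)].
\]
The right side is $o(k)$ by tameness, \eqref{e:harnack0} and Fatou's lemma. This proves \eqref{e:flat}.

Start $W$ at $x$. Independently, draw a route $\xi_0=j,\xi_1,\dots$ from the chain $\hat p(i,\cdot)/\hat\mu_i$, stopped at $0$. An extra customer follows this route, and advances one stage whenever $W$ makes a loop at the node where the customer is. Adding this customer to $W$ gives a $(\hat p,\emptyset)$-walk $W'$ started at $x+e_j$. The loops of $W'$ are the loops of $W$ that the customer did not use, so its weight satisfies $\Lambda'_k\ge\Lambda_k$. Therefore
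\[
g(x+e_j)=\E[\Lambda_k'g(W'_k)]\ge\E\left[\Lambda_kg(W_k)e^{-\omega(W_k)}\right]=g(x)\E^g_x\left[e^{-\omega(X_k)}\right],
\]
and \eqref{e:flat} gives the first inequality.

Let $m$ be the first index with $\xi_m\in J\cup\{0\}$. Construct $W''$ in the same way, with a customer who follows the same route but starts at stage $m$. This customer is never behind the first one, because the two move together once they are at the same stage. None of $\xi_0,\dots,\xi_{m-1}$ lies in $J$, so the second customer has used at least as many loops as the first at each node of $J$. Thus $\Lambda''_k\ge\Lambda_k'$ and $|W''_k-W_k'|\le2$. As before,
\[
\E[g(x+e_{\xi_m})]=\E[\Lambda_k''g(W''_k)]\ge g(x+e_j)\E^g_{x+e_j}\left[e^{-\omega(X_k)}\right].
\]
The left side is at most $g(x+\one_J)$ by the first inequality. Now apply \eqref{e:flat}.
\end{proof}

\subsection{A boundary Harnack inequality}
If $J=\emptyset$, Lemma \ref{l:mono} says that tame functions are constant. In the next two lemmas $J\neq\emptyset$.

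\begin{lemma}\label{l:harnack}
For $\epsilon>0$ and $L\ge1$ there are $C$ and $n_0$ such that $g(y)\le Cg(x)$ whenever $g$ is tame, $n\ge n_0$, $x\ge\epsilon n\one_J$ and $y\le L(n^2v+n\one)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{l:mono} to each customer of $y$ outside $J$. This gives $g(y)\le g(y')$ for every $y'\in\Z^d_+$ with
\begin{equation}\label{e:target}
y'(j)\ge Ln^2v(j)+dLn,\qquad j\in J.
\end{equation}
Put $t=\lceil2Ln^2\rceil$. Let ${\mathcal E}$ be the event that the $(\hat p,J)$-walk started at $x$ keeps its coordinates in $J$ positive up to time $t$, and satisfies \eqref{e:target} at time $t$. On ${\mathcal E}$ this walk equals $W$ and $\Lambda_t=1$. By \eqref{e:FK}, it suffices to prove that $P({\mathcal E})\ge c$.

Choose a route from $0$ to each node of $J$, and let $f(i,j)$ be the total number of times these routes use the edge $(i,j)$. Then $\sum f(i,j)(e_j-e_i)=\one_J$. For a constant $A$ put
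\[
q(i,j)\doteq\frac1Z\left(\hat p(i,j)+\frac{A}{n}\frac{f(i,j)}{\theta_i}\right),
\]
where $Z=1+O(A/n)$ makes the entries sum to $1$. By \eqref{e:hat}, $\sum\theta_iq(i,j)(e_j-e_i)=(v+A\one_J/n)/Z$. For large $n$, \eqref{e:f2} shows that the $j^{th}$ coordinate of the $(q,J)$-walk at time $k$ is at least
\[
\epsilon n+\frac k2v(j)+\frac{kA}{2n}-C_1M^*_k,\qquad j\in J,
\]
where $C_1$ does not depend on $A$. Choose $\delta\in(0,1)$ so that $C_1M^*_{\lfloor\delta n^2\rfloor}<\epsilon n$ with probability at least $3/4$. Then choose $A\ge2d$ so that $C_1M_t^*<\delta An/2$ with probability at least $3/4$. These two events together imply ${\mathcal E}$. So ${\mathcal E}$ has probability at least $1/2$ when the draws have law $q$.

The likelihood ratio of $t$ draws from $q$ with respect to $t$ draws from $\hat p$ has second moment $(1+O(n^{-2}))^t\le C$. The Cauchy--Schwarz inequality gives $P({\mathcal E})\ge1/(4C)$.
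\end{proof}

\begin{lemma}\label{l:anti}
For $y\in\Z_+^d$, $j\in J$ and integers $m,t\ge1$, we have $P_y(\bar W_t(j)<m)\le Cm/\sqrt t$.
\end{lemma}
\begin{proof}
For $j\in U$ we may assume that $m\le v(j)\sqrt t/2$. Then \eqref{e:f2} and Chebyshev's inequality bound the probability by $C/t$.

Let $j\in J-U$. Let $V$ be the restriction of $\bar W$ to $U^c$, and let $\tilde V$ be the same restriction of the $(p_z^T,U)$-walk. By monotonicity we may take $y=0$. Recall that $\theta_i\hat p(i,l)=\theta_lp_z(i,l)$, that $\theta=1$ on $U\cup\{0\}$, and that $\hat\mu_i=a_i$ on $U^c$. Reversing paths therefore gives
\[
P_0(V_t=x)=P_x(\tilde V_t=0)\prod_{i\in U^c}\theta_i^{x(i)}.
\]
The right side is nonincreasing in $x(j)$, because $\theta_j=1$ and $\tilde V$ is monotone. Hence $P_0(V_t(j)<m)\le mP_0(V_t(j)=0)$. Monotonicity of $V$ shows that $P_0(V_l(j)=0)$ is nonincreasing in $l$. Consequently $P_0(V_t(j)=0)\le\E_0[\ell_t(j)]/t$, and this is at most $C/\sqrt t$ by \eqref{e:f1}.
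\end{proof}

\begin{proposition}\label{p:tame}
Any two tame functions are proportional.
\end{proposition}
\begin{proof}
We may assume that $J\ne\emptyset$. Let $M$ be the martingale of $\bar W$ in \eqref{e:doob}, and put
\[
T_n\doteq n^2\wedge\inf\{k:|M_k|>n\},\qquad S_x(n)\doteq\E_x[\Lambda_{T_n}].
\]
The function $S_x$ is nonincreasing. By \eqref{e:f3} there is $L\ge1$ such that $\bar W_{T_n}\le n^2v+Ln\one$ whenever $|x|\le n$. Let $g$ be tame, and let $\Gamma(n)$ be its maximum over $\{y\in\Z_+^d:y\le n^2v+Ln\one\}$. Optional sampling of the martingale $\Lambda_kg(W_k)$ gives
\begin{equation}\label{e:bhup}
g(x)\le S_x(n)\Gamma(n),\qquad n\ge|x|.
\end{equation}

Lemma \ref{l:harnack}, applied with $x=n\one_J$, gives $\Gamma(2n)\le C_0\Gamma(n)$ for large $n$, with $C_0$ independent of $g$. Hence $S_x(2^m)\ge c_xC_0^{-m}$ for some $c_x>0$. Fix $x$ and put $\eta\doteq1/(2C_0^2)$. There must be infinitely many $n$ with $S_x(2n)S_0(2n)\ge\eta S_x(n)S_0(n)$. For these $n$, which do not depend on $g$,
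\begin{equation}\label{e:doubling}
S_x(2n)\ge\eta S_x(n),\qquad S_0(2n)\ge\eta S_0(n).
\end{equation}

We now reverse \eqref{e:bhup} at these scales. Let $t=\lceil\delta n^2\rceil$ with $\delta<1$. The event $\{T_{2n}<T_n+t\}$ requires $M$ to move by at least $n-4$ during the $t$ steps after $T_n$. Choose $\delta$ so small that, for large $n$, its conditional probability given the past at $T_n$ is at most $\eta/4$. On $\{\Lambda_{T_n}>0\}$ we have $\bar W_{T_n}\in\Z^d_+$. By Lemma \ref{l:anti} we can then choose $\epsilon$ so that, on this event and for large $n$, the conditional probability that $\bar W_{T_n+t}(j)<\epsilon n$ for some $j\in J$ is at most $\eta/4$. Neither $\delta$ nor $\epsilon$ depends on $x$ or $g$. Since $\Lambda$ is nonincreasing, \eqref{e:doubling} gives
\[
\E_x\left[\Lambda_{T_n+t};\ W_{T_n+t}\ge\epsilon n\one_J\right]\ge S_x(2n)-\frac\eta2S_x(n)\ge\frac\eta2S_x(n).
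\]
Optional sampling at $T_n+t$ and Lemma \ref{l:harnack} now give $g(x)\ge cS_x(n)\Gamma(n)$, where $c$ depends on neither $x$ nor $g$. The same bound holds at $0$.

Together with \eqref{e:bhup}, this shows that $g(x)/g(0)$ lies within a factor $1/c$ of $S_x(n)/S_0(n)$. Therefore any two tame functions satisfy
\begin{equation}\label{e:bhp}
\frac{g(x)}{g(0)}\ge c^2\frac{g'(x)}{g'(0)},\qquad x\in\Z^d_+.
\end{equation}
Let $s=\inf g/g'$. If $g-sg'$ is not zero, it is positive, and it is tame by \eqref{e:abscont}. By \eqref{e:bhp} it then dominates a positive multiple of $g'$, which contradicts the choice of $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unique}]
Let $h$ have type $z$. Put $g\doteq h/[\hat z,\cdot]$ and
\[
g^\circ(x)\doteq g(x)P^h_x\left(b_\infty(i)=0\text{ for all }i\in U\right).
\]
Conditioning on the first step shows that $g^\circ$ is $Q^\circ$-harmonic. By Proposition \ref{p:lln}, the $h$-process makes only finitely many loops with labels in $U$. Hence
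\begin{equation}\label{e:recover}
\hat Q^kg^\circ(x)=g(x)P^h_x(\text{no loop with a label in $U$ after time }k)\to g(x),
\end{equation}
and in particular $g^\circ$ is positive. The $g^\circ$-process is the $h$-process conditioned on an event of positive probability. Since $g^\circ\le g$ and $\ip{\hat z-z}v=0$, it follows that $g^\circ$ is tame. Proposition \ref{p:tame} determines $g^\circ$ up to a factor, and \eqref{e:recover} then determines $h$.

By \eqref{e:abscont}, a positive harmonic function below $h$ also has type $z$. So $h$ is minimal. Finally, $g\ge g^\circ\ge g^\circ(0)>0$ by Lemma \ref{l:mono}.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}
\begin{proof}[Proof of Theorem \ref{t:main}]
A positive harmonic function forces $Q^k(0,0)\le1$ for all $k$. So the first part follows from Proposition \ref{p:green}.

Let $\varrho<1$ and $z\in\M$. By Proposition \ref{p:M} there are lattice points $y_n\to\infty$ with $\zeta(y_n)\to z$. For any such sequence, every limit point of $K(\cdot,y_n)$ has type $z$ by Proposition \ref{p:straight}. By Proposition \ref{p:unique}, $K(\cdot,y_n)$ converges to the unique normalized function $h_z$ of type $z$, and $h_z$ is minimal. The functions $h_z$ are distinct, because $\zeta(X_k)\to z$ under $P_0^{h_z}$. Since $\M$ is compact, convergence of $K(\cdot,y_n)$ in turn implies convergence of $\zeta(y_n)$.

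If $z_n\to z$ in $\M$, choose $|y_n|\ge n$ with $|\zeta(y_n)-z_n|<1/n$ and $|K(x,y_n)-h_{z_n}(x)|<1/n$ for $|x|\le n$. This shows that $h_{z_n}\to h_z$. The Martin boundary is therefore homeomorphic to $\M$, and all of it is minimal. For an irreducible transient chain, the Poisson--Martin theorem \cite[Section 24]{Woess} represents each nonnegative harmonic function by a unique measure on the minimal boundary. Applying it to any one of the $h_z$-processes finishes the third part.

Let $\varrho=1$. By the third part, $Q/(1+\epsilon)$ has a positive harmonic function with value $1$ at the origin. By \eqref{e:harnack0} these functions have a limit point as $\epsilon\to0$, and it is harmonic for $Q$. By \eqref{e:growth} every positive harmonic function has type $z$, so Proposition \ref{p:unique} gives uniqueness.
\end{proof}

When no queue in $J$ is critical, $h_z$ is obtained from a single $\log$-linear function by adding boundary corrections.

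\begin{proposition}
Let $z\in\M$ and suppose that $U=J$. Then $h_z$ is a positive multiple of
\[
\lim_kQ^k[\hat z,\cdot]=[\hat z,\cdot]+\sum_{k\ge0}Q^k\Big(\sum_{i\in J}(\gamma_i-\hat\mu_i)1_{\partial_i}[\hat z,\cdot]\Big).
\]
\end{proposition}
\begin{proof}
Let $g_1(x)$ be the probability that $W$, started at $x$, never makes a loop with a label in $U$. Since $U=J$, $g_1$ is $Q^\circ$-harmonic. By \eqref{e:f2} and Doob's inequality on dyadic time intervals, $g_1(x)\to1$ uniformly as $\min_{j\in U}x(j)\to\infty$. Thus $g_1$ is positive and bounded, and hence tame. Normalize $h$ so that $g^\circ=g_1$. Since $g\ge c$ and $X_k/k\to v$,
\[
\hat Q^k(1-g_1)(x)=g(x)\E^h_x\left[\frac{1-g_1(X_k)}{g(X_k)}\right]\to0.
\]
With \eqref{e:recover} this gives $\hat Q^k1\to g$. The series follows from $\hat Q1=1+\sum_{i\in J}(\gamma_i-\hat\mu_i)1_{\partial_i}$.
\end{proof}

\section{Analysis of the stable walk stopped at the origin}\label{s:stable}
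Let $X$ be an ordinary Jackson walk, so that the entries of $p$ sum to $1$ and $\gamma_j=\mu_j$. Its loads solve $\sum_i\rho_ip(i,j)=\rho_j\mu_j$, $j\in\N_0$, with $\rho_0=1$. At the point $z(j)=-\log\rho_j$ we have $a_j(z)=\mu_j$ for all $j$, and $\sum_j\rho_j\nabla a_j(z)=0$. If all loads are at most $1$, this says that $\Phi(z)=1$ and $0\in\partial\Phi(z)$. Then $\varrho=1$, and all positive harmonic functions are constant. This includes the networks with three or more loads equal to $1$, which are transient \cite{Popov}.

From now on let all loads be less than $1$. The stationary law is $\pi(x)\propto\prod_j\rho_j^{x(j)}$. Let $\tau_0\doteq\inf\{k\ge0:X_k=0\}$, and let ${\mathcal C}$ be the cone of functions $h\ge0$ with $h(0)=0$ and $Qh=h$ on $\Z^d_+-\{0\}$. By \cite{FMMS}, a stable Jackson walk has a nonnegative Lipschitz function whose drift is at most $-\epsilon$ outside a finite set. We will use two standard consequences:
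\begin{equation}\label{e:fmms}
\E_x[\tau_0]\le C|x|,\qquad P_x(\tau_0>k)\le C_xe^{-ck}.
\end{equation}

Let $\chi(j,i)$ be the probability that a customer at node $j$ visits node $i$ before leaving the network, with $\chi(i,i)=1$. Put
\[
\alpha_i(j)\doteq1+(\rho_i^{-1}-1)\chi(j,i),\qquad f_i(x)\doteq\prod_j\alpha_i(j)^{x(j)},
\]
\[
{\mathcal I}\doteq\{i\in\N_+:\rho_j\alpha_i(j)<1\text{ for all }j\in\N_+-\{i\}\}.
\]
Functions of the form $f_i$ appear in \cite{IT} as terms of Lyapunov functions. Note that $i\in{\mathcal I}$ if and only if $\sum_{y\in\partial_i}\pi(y)f_i(y)<\infty$.

Let $Q_i$ be the kernel obtained from $Q$ by setting $\gamma_i=0$. For $Q_i$ the point $z$ is admissible, with $J=\{i\}$. Equations \eqref{e:theta} then say that $j\mapsto e^{\hat z(j)}$ is harmonic for the routing chain outside $\{0,i\}$, with values $1$ at $0$ and $1/\rho_i$ at $i$. So $[\hat z,\cdot]=f_i$, and \eqref{e:hat} gives
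\begin{equation}\label{e:fi}
Qf_i=f_i+\kappa_i1_{\partial_i}f_i,\qquad\kappa_i\doteq\mu_i-\hat\mu_i.
\end{equation}
Here $\kappa_i>0$, because a customer leaving node $i$ has a positive probability of never returning to it.

\begin{theorem}\label{t:stable}
For $i\in{\mathcal I}$ the function
\[
h_i(x)\doteq f_i(x)-1+\kappa_i\E_x\Big[\sum_{k<\tau_0}f_i(X_k)1_{\partial_i}(X_k)\Big]
\]
is finite and belongs to ${\mathcal C}$. Every $h\in{\mathcal C}$ has a unique representation $h=\sum_{i\in{\mathcal I}}c_ih_i$. Its coefficients are $c_i=\lim_n\rho_i^nh(ne_i)\ge0$.
\end{theorem}
\begin{proof}
By \eqref{e:fi}, $h_i(x)=\lim_k\E_x[f_i(X_k);k<\tau_0]$. The expected number of visits to $y$ before $\tau_0$, starting from $x$, is at most $C_x\pi(y)$. So for $i\in{\mathcal I}$ the function $h_i$ is finite, and it is a nonzero element of ${\mathcal C}$.

The stopped walk is irreducible on $\Z^d_+-\{0\}$. Let $h$ be a minimal element of ${\mathcal C}$. Then $Qh=h+c_01_{\{0\}}$ with $c_0=Qh(0)$. Hence $Q^kh(0)\le c_0k$, and \eqref{e:growth} holds. The proof of Lemma \ref{l:transfer} uses only this growth bound and the fact that a path of weight $w$ from $x$ to $y$ has probability at most $wh(y)/h(x)$. It therefore applies to the $h$-process of the stopped walk, with $J=\emptyset$. By Lemma \ref{l:determ}, $X_k=o(k)$ almost surely on the event that $b_\infty(j)=\infty$ for all $j$. This event is null, because \eqref{e:fmms} gives
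\[
P^h_x(|X_k|\le\epsilon k)\le C_xe^{C\epsilon k}P_x(\tau_0>k)\to0
\]
for small $\epsilon$. By the Markov property, there are $i$ and $x$ with $P^h_x(b_\infty(i)=0)>0$.

The kernel $Q_i$ is irreducible and loses mass, so its Green function $G_i(\cdot,0)$ is bounded. The function $h+c_0G_i(\cdot,0)$ is $Q_i$-superharmonic. Its iterates under $Q_i$ decrease to a $Q_i$-harmonic function $u$ with
\[
h(x)P^h_x(b_\infty(i)=0)\le u(x)\le h(x)+C,\qquad x\ne0.
\]
Thus $u$ is positive. By \eqref{e:growth} and $z\ge0$, it has type $z$ for $Q_i$. Proposition \ref{p:unique} gives
\begin{equation}\label{e:fih}
f_i\le Cu\le C'(h+1).
\end{equation}
It follows that $Q^kf_i(0)=O(k)$. By \eqref{e:fi}, the ergodic theorem and Fatou's lemma, $\sum_{y\in\partial_i}\pi(y)f_i(y)<\infty$. So $i\in{\mathcal I}$. Moreover \eqref{e:fih} gives $h_i\le C'h$, so $h$ is a multiple of $h_i$. By the Poisson--Martin theorem, every element of ${\mathcal C}$ is a nonnegative combination of the $h_i$, $i\in{\mathcal I}$.

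The reversed walk is stable and has the same loads. Time reversal and \eqref{e:fmms} give
\[
\sum_x\pi(x)(h_i(x)-f_i(x)+1)=\kappa_i\sum_{y\in\partial_i}\pi(y)f_i(y)\tilde\E_y[\tau_0]<\infty,\qquad i\in{\mathcal I}.
\]
Hence $\rho_j^nh_i(ne_j)=(\rho_j\alpha_i(j))^n+o(1)$, which tends to $1$ if $j=i$ and to $0$ otherwise. This identifies the coefficients and proves uniqueness.
\end{proof}

Theorem \ref{t:stable} applies to exit problems with exit boundaries of any shape. Let $\sigma_n$ be the exit times of finite sets that increase to $\Z^d_+$. Let $V_n(x)=\E_x[\varphi_n(X_{\sigma_n});\sigma_n<\tau_0]$, where $\varphi_n\ge0$ and $V_n(e_1)>0$. The sequence $V_n/V_n(e_1)$ is relatively compact for pointwise convergence, and its limit points lie in ${\mathcal C}$. They are therefore combinations of the same $|{\mathcal I}|\le d$ functions. If ${\mathcal I}=\{i\}$, the sequence converges to $h_i/h_i(e_1)$, whatever the sets and the boundary data.

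\section{Analysis of $Y$}\label{s:Y}
Let $X$ be a stable Jackson walk with jump matrix $p^X$ and loads $\rho_j$. The process $Y$ of \cite{Sezer15} is $X$ with the constraint on its first queue removed, written in the coordinates $y(1)=n-X(1)$ and $y(j)=X(j)$, $j\ge2$. The free space in the buffer is $y(1)-\sum_{j\ge2}y(j)$. It is nonnegative on $B$ and zero on $\partial B$. Identify $B-\partial B$ with $\Z^d_+$ through
\[
x(1)=y(1)-\sum_{j\ge2}y(j)-1,\qquad x(j)=y(j),\quad j\ge2.
\]
The free space now acts as a queue, and the unconstrained first queue acts as the outside. So $Y$, killed at $\tau$, has the kernel \eqref{e:Q}, where $p$ is $p^X$ with the labels $0$ and $1$ exchanged, $\gamma_1=0$, and $\gamma_j=\mu_j$ for $j\ge2$.

For this kernel $\varrho<1$. Indeed, the point with $e^{z(1)}=\rho_1$ and $e^{z(j)}=\rho_1/\rho_j$, $j\ge2$, has $a_j(z)=\mu_j$ for all $j$, so that $\Phi(z)=1$. If it minimized $\Phi$, \eqref{e:subgrad} would hold with $v=0$ and $\theta_0=\theta_1=1$. Then $j\mapsto\theta_je^{z(j)}$ would be harmonic for the routing chain outside $0$, and hence constant. This contradicts $\rho_1<1$.

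The transpose of $Q$ is the kernel with data $(p^T,\gamma)$. By Proposition \ref{p:green} it has the same $\varrho$. Let $\zeta^T$ and $h^T_z$ be the objects that Theorem \ref{t:main} attaches to it. As in \cite{Sezer15}, a function $V$ on $B$ is called {\em $\partial B$-determined} if $V={\mathcal T}(V|_{\partial B})$.

\begin{proposition}\label{p:Y}
Let $V$ be a function on $B$ that is $Y$-harmonic on $B-\partial B$.
\begin{enumerate}
\item If $V\ge0$, there is a unique finite measure $m$ on $\M$ such that
\[
V={\mathcal T}(V|_{\partial B})+\int_\M h_z\,m(dz),
\]
where $h_z$ is extended by $0$ to $\partial B$.
\item Suppose that $V$ is a finite linear combination of functions $\beta^{x(1)+1}\prod_{j\ge2}\alpha(j)^{x(j)}$ with nonzero complex parameters. Suppose also that, for each term, the vector $w=(\log|\beta|,\log|\alpha(2)|,\dots,\log|\alpha(d)|)$ is strictly smaller in every coordinate than some point of $D$. Then $V$ is $\partial B$-determined.
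\end{enumerate}
Moreover, if $|x_n|\to\infty$ and $\zeta^T(x_n)\to z$, then for every $y\in\partial B$
\[
\frac{P_{x_n}(\tau<\infty,\ Y_\tau=y)}{G(x_n,0)}\to\sum_{x\in\Z^d_+}h^T_z(x)P_x(Y_1=y).
\]
\end{proposition}
\begin{proof}
On $B-\partial B$ we have $V(x)=\E_x[V(Y_\tau);\tau\le k]+Q^kV(x)$. If $V\ge0$, the last term decreases to a nonnegative $Q$-harmonic function, and Theorem \ref{t:main} gives the first part. Under the hypothesis of the second part, \eqref{e:Gup} gives $\sum_{x'}G(x,x')[w,x']<\infty$ for each term. Hence $Q^k|V|\to0$ and $\E_x[|V(Y_\tau)|;\tau<\infty]<\infty$, which proves the second part. For the last claim, write
\[
P_{x_n}(\tau<\infty,\ Y_\tau=y)=\sum_xG(x_n,x)P_x(Y_1=y).
\]
The sum is finite, and Theorem \ref{t:main} for the transpose applies to each of its terms.
\end{proof}

The second part answers a question raised in \cite[subsection 4.7]{Sezer15}, where $d=2$ and $p^X(2,0)>0$. The basic function of the perturbed Fourier basis there combines the points $(\beta,\alpha)=(r,1)$ and $(r,\alpha')$, where $r<1$ is the input/output ratio and
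\[
\alpha'=\frac{r\,p^X(2,0)+p^X(2,1)}{p^X(0,2)/r+p^X(1,2)}<\alpha^*\doteq\frac{\mu_2}{p^X(0,2)+p^X(1,2)}.
\]
The test of \cite{Sezer15} shows that this function is $\partial B$-determined when $\alpha'\le1$, and it does not apply when $\alpha'>1$. The point $(0,\log\alpha^*)$ has ${\mathbf p}=1$ and $a_2=\mu_2$, so it lies in $D$. If $\alpha'>1$, both $(r,1)$ and $(r,\alpha')$ are strictly smaller than $(1,\alpha^*)$. The function is therefore $\partial B$-determined in this case as well.

\section{Examples}\label{s:examples}
\subsection{Tandem walks in any dimension}
Let the only positive entries of $p$ be $p_k\doteq p(k,k+1)$, $0\le k\le d$, with indices modulo $d+1$, and let $\gamma$ be arbitrary. After a relabeling of the nodes, this covers the process $Y$ of a tandem network. Use the coordinates $w_k\doteq p_z(k,k+1)$, which are positive and are subject only to $\prod_kw_k=\prod_kp_k$. Then $a_{k+1}=w_k$. Put ${\mathcal L}\doteq\{d\}\cup\{l<d:w_l>\gamma_{l+1}\}$. The vector $v$ of \eqref{e:subgrad} is nonnegative exactly when $\theta_{k+1}w_k$ is nonincreasing in $k$. By Proposition \ref{p:M}, $\M$ is therefore described by
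\begin{equation}\label{e:Mtandem}
\sum_kw_k=1,\qquad w_k\ge\gamma_{k+1}\ \ (k<d),\qquad w_k\ge w_l\ \ (k<l,\ l\in{\mathcal L}).
\end{equation}
Put $n_k\doteq x(k+1)+\cdots+x(d)$, so that $n_d=0$, and define
\[
\Delta(x)\doteq\prod_kp_k^{-n_k}\ \det\Big[w_l^{n_k}\prod_{j=k+1}^d(w_l-\gamma_j)\Big]_{k,l=0}^d.
\]
Determinants of this kind are familiar from the Bethe ansatz and from the transition probabilities of tandem queues \cite{Schutz,DW}.

\begin{proposition}
If $z\in\M$ and $w_0,\dots,w_d$ are distinct, then $h_z=\Delta/\prod_{k<l}(w_k-w_l)$.
\end{proposition}
\begin{proof}
As a function of $(n_0,\dots,n_d)\in\Z^{d+1}$, $\Delta$ is unchanged when $1$ is added to every $n_k$. With this identification, the jump $(k,k+1)$ adds $1$ to $n_k$. Making this jump and multiplying by $p_k$ multiplies the entry $(k,l)$ by $w_l$ for each $l$. The sum of the resulting expressions over $k$ is $(\sum_lw_l)\Delta=\Delta$. On $\partial_j$ we have $n_{j-1}=n_j$, and multiplying the entries of row $j$ by $w_l-\gamma_j$ turns it into row $j-1$. So on $\partial_j$ the term of the forbidden jump equals $\gamma_j\Delta$, and $\Delta$ is harmonic. Its value at $0$ is the Vandermonde determinant $\prod_{k<l}(w_k-w_l)$.

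The term of a permutation $\sigma$ in $\Delta$ is a constant times $\prod_{m<d}(\prod_{k\le m}w_{\sigma(k)}/p_k)^{x(m+1)}$. A column $l\notin{\mathcal L}$ vanishes in the rows $k\le l$. In a nonzero term, therefore, $\sigma(0),\dots,\sigma(m)$ lie in $\{0,\dots,m-1\}\cup{\mathcal L}$. Let $l(m)$ be the least element of ${\mathcal L}$ that is at least $m$. Equations \eqref{e:theta} give $\theta_{m+1}w_m=w_{l(m)}$, and \eqref{e:Mtandem} gives
\[
\prod_{k\le m}w_{\sigma(k)}\le w_0\cdots w_{m-1}w_{l(m)}=e^{\hat z(m+1)}p_0\cdots p_m.
\]
Thus $|\Delta|\le C[\hat z,\cdot]\le C'h_z$ by Proposition \ref{p:unique}. Since $h_z$ is minimal, $\Delta+C'h_z$ is a multiple of $h_z$.
\end{proof}

Exchanging $w_{j-1}$ and $w_j$ is the $j$-conjugacy of \cite[Section 5]{Sezer15}. For tandem walks, then, the conjugation mechanism of that paper produces every minimal harmonic function whose parameters $w_k$ are distinct.

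\subsection{Two overloaded tandem queues}
Let $d=2$, let the rates $\lambda,\mu_1,\mu_2$ sum to $1$, and let $\gamma=\mu$. If $\lambda>\mu_1>\mu_2$, then \eqref{e:Mtandem} holds on an arc of ${\mathcal H}$ around $w=(\lambda,\mu_1,\mu_2)$. There is then a continuum of minimal harmonic functions.

Now let $\lambda>\mu_1$ and $\mu_2\ge1/2$. The inequalities $w_0\ge w_1>\mu_2$ are incompatible with $\sum_kw_k=1$, so \eqref{e:Mtandem} forces $w_1=\mu_2$. The sum and the product of the $w_k$ then give $w=(\lambda,\mu_2,\mu_1)$. This walk escapes with positive speed, and yet $G(x,y)/G(0,y)\to1$ as $y\to\infty$ in any manner.

\subsection{Stable tandem walks}
For a stable tandem walk, $\chi(j,i)$ equals $1$ for $j\le i$ and $0$ for $j>i$. Hence $f_i(x)=\rho_i^{-(x(1)+\cdots+x(i))}$ and
\[
{\mathcal I}=\{i:\mu_i<\mu_j\text{ for all }1\le j<i\}.
\]
The walk stopped at the origin has one minimal harmonic function for each server that is strictly slower than all of its predecessors.

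\section{Conclusion}
We end with three questions that the present arguments leave open.

\subsection{Exact asymptotics of the Green function}
Theorem \ref{t:main} gives the limits of ratios of Green functions, while Proposition \ref{p:green} determines $G(0,y)$ itself only up to a factor $e^{O(\sqrt{|y|})}$. When $J\neq U$, one expects a polynomial factor whose exponent comes from a Brownian motion in an orthant with both reflecting and absorbing faces.

\subsection{Closed forms}
For general routing, we have indexed the functions $h_z$ explicitly, but we have obtained the functions themselves only as limits or series. It would be useful to know for which networks they are finite sums of $\log$-linear functions.

\subsection{Other processes}
The proofs use the fact that the time reversal of a Jackson network is again a Jackson network, and hence monotone. Markov modulated networks and networks with cooperating servers do not have this property. The example in \cite{IKR} shows that, for general constrained walks, the Martin boundary need not be minimal.

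\end{document}
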